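# Gluon distributions in the proton: a four-wave light-front spectator model and size-dependent positivity bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a light-front spectator model that gives all eight leading-twist gluon transverse momentum dependent distributions (TMDs) in closed form. Rescattering enters as an unexpanded phase, so positivity is exact. The model reproduces any unpolarized distribution, helicity distribution, mean squared transverse momentum and transverse radius that spin-½ spectators can accommodate. We then show that the Mulders–Rodrigues inequalities, even when completed by the eigenvalue conditions, do not suffice for a proton of given size. We derive further model-independent inequalities that bound the polarized TMDs by the $t$-slope of the gluon generalized parton distribution, with optimal constants. Finally, we determine the smallest radius compatible with given $f_1^g$ and $h_1^{\perp g}$. When the degree of linear polarization does not exceed $3/5$, the answer is an explicit necessary and sufficient condition.

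## I. Introduction

Eight TMDs describe the gluons in a proton at leading twist [1,2], and little is known about them from experiment. Projections for the Electron-Ion Collider therefore rely on positivity bounds and on models.

Mulders and Rodrigues obtained bounds from the $2\times2$ minors of the gluon–proton spin matrix [1]. The T-odd functions were included in Ref. [3], and the eigenvalue conditions were studied by Lyubovitskij and Schmidt [4]. Recent work treats targets of higher spin in the same way [5]. All these conditions say that one matrix is positive semidefinite at each value of the gluon momentum. The size of the proton does not enter.

Spectator models describe the proton as an active gluon and a spin-½ remnant [4,6–9]. Bacchetta et al. fitted both collinear gluon distributions (PDFs) [7] and computed the T-odd TMDs with one-gluon exchange [8], a truncation in which positivity is not automatic. Chakrabarti et al. [9] used soft-wall AdS/QCD wave functions. They obtained the four T-even TMDs and showed that these obey the Mulders–Rodrigues inequalities and the perturbative limits of the helicity asymmetry. Their model has since been applied to gravitational form factors [10].

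Here we improve both the model of Ref. [9] and the inequalities used to test it. The simplest new inequality is

$$
f_1^g-\sqrt{(f_1^g)^2-\Big(\frac{\mathbf p_\perp^2}{2M^2}h_1^{\perp g}\Big)^2}\;\le\;\frac{f_1^g(x)\,\langle b^2\rangle}{4\pi(1-x)^2}. \tag{1}
$$

It holds at every $(x,\mathbf p_\perp)$. On the right, $f_1^g(x)$ is the PDF and $\langle b^2\rangle$ is the mean squared impact parameter of gluons at that $x$. The mechanism is that polarized TMDs require orbital angular momentum, and a small proton can hold only a limited amount of it at a given transverse momentum.

The closest earlier result we know is by Burkardt and Schnell [11]. They bounded the probability of nonzero quark orbital angular momentum using the anomalous magnetic moment and the radius. Our minimal-radius problem also resembles the kinetic-energy bounds of density functional theory [12], from which we borrow the estimate of the radial derivative. Neither line of work concerns TMDs.

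Section II sets up the model, Sec. III gives its TMDs, and Sec. IV fixes its parameters. The inequalities are derived in Sec. V, and Sec. VI concludes.

## II. Model construction

We begin with an arbitrary remnant, because the bounds of Sec. V do not depend on the model. Fix $0<x<1$ and write $\mathbf p_\perp=p(\cos\phi,\sin\phi)$. Let $\lambda=\pm1$ and $\Lambda=\pm\frac12$ be the gluon and proton helicities. We order the four combinations as

$$
(\lambda\Lambda)=(++),\,(+-),\,(-+),\,(--),\qquad m\equiv\lambda-\Lambda=\tfrac12,\ \tfrac32,\ -\tfrac32,\ -\tfrac12 .
$$

Removing the gluon leaves a vector $\Psi_{\lambda\Lambda}(\mathbf p_\perp)$ in the Hilbert space of internal states of the remnant. We assume that the TMD matrix and the zero-skewness generalized parton distribution (GPD) are overlaps of these same amplitudes [13]:

$$
\rho_{\lambda\Lambda,\lambda'\Lambda'}=\langle\Psi_{\lambda'\Lambda'}(\mathbf p_\perp)|\Psi_{\lambda\Lambda}(\mathbf p_\perp)\rangle,\qquad
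\frac{H^g(x,0,-\boldsymbol\Delta^2)}{x}=\sum_{\lambda\Lambda}\int d^2p\,\langle\Psi_{\lambda\Lambda}(\mathbf p_\perp+(1-x)\boldsymbol\Delta)|\Psi_{\lambda\Lambda}(\mathbf p_\perp)\rangle . \tag{2}
$$

The normalization is $\mathrm{Tr}\,\rho=f_1^g(x,p^2)$.

Equation (2) is exact for light-front wave functions with any number of Fock sectors. It holds formally for bare correlators with simple staple links, since the Wilson lines can be absorbed into $\Psi$ [3]. Like the Mulders–Rodrigues bounds, its consequences need not survive an arbitrary ultraviolet or rapidity subtraction.

Let $-j$ be the half-integer internal $J_z$ of the remnant. Conservation of $J_z$ gives

$$
\Psi_{\lambda\Lambda}(\mathbf p_\perp)=\sum_j e^{iL\phi}\,\psi^j_{\lambda\Lambda}(p),\qquad L=j-m\in\mathbb Z, \tag{3}
$$

where components with different $j$ are orthogonal.

By Eq. (2), the coordinate $\mathbf r$ conjugate to $\mathbf p_\perp$ is related to the impact parameter by $\mathbf b=(1-x)\mathbf r$. The GPD therefore fixes the moments $\langle r^n\rangle=\langle b^n\rangle/(1-x)^n$. We define

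$$
K\equiv f_1^g(x)\langle r^2\rangle=\frac{4\,\partial_tH^g(x,0,t)|_{t=0}}{x(1-x)^2}
=\sum_{j\lambda\Lambda}\int d^2p\,\Big[\|\partial_p\psi^j_{\lambda\Lambda}\|^2+\frac{L^2}{p^2}\|\psi^j_{\lambda\Lambda}\|^2\Big], \tag{4}
$$

$$
N(p)\equiv\sum_{j\lambda\Lambda}|L|\,\|\psi^j_{\lambda\Lambda}(p)\|^2 . \tag{5}
$$

Thus $K$ measures the size, and $N(p)$ is the density of $|L|$ in momentum space.

A single spin-½ spectator has $j=\pm\frac12$ and is described by four complex radial functions:

$$
\Psi^{j=1/2}=\tfrac1{\sqrt2}\big(s,\ v\,e^{-i\phi},\ d\,e^{2i\phi},\ u\,e^{i\phi}\big). \tag{6}
$$

The $j=-\frac12$ component is its mirror image. A gluon with helicity parallel to the proton's is in the S wave $s$ or the P wave $u$. An antiparallel gluon is in the P wave $v$ or the D wave $d$. References [4,9] impose $d=0$ and $|v|=(1-x)|u|$. We drop both restrictions.

For each wave we take the lowest soft-wall oscillator mode [14] and multiply it by a common rescattering phase. In coordinate space the radial functions are

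$$
\chi_a(r)=c_a\sqrt{\frac{f_1^g(x)}{\pi r_0^2\,|L|!}}\;\Big(\frac{ir}{r_0}\Big)^{|L|}e^{-r^2/2r_0^2}\;e^{\,i\tan\theta\; r^2/2r_0^2},\qquad a=s,u,v,d. \tag{7}
$$

The $c_a$ are real with $\sum_a c_a^2=1$, and $|\theta|<\pi/2$. All parameters depend on $x$.

Representing the gauge link by a phase follows Refs. [15]. The quadratic form of the phase is our model assumption, and reversing the link reverses $\theta$. The phase changes neither the PDFs nor $H^g(x,0,t)$.

We transform to momentum space with $\int_0^\infty r^{n+1}J_n(pr)e^{-\zeta r^2/2}dr=p^n\zeta^{-n-1}e^{-p^2/2\zeta}$, taking $\zeta=(1-i\tan\theta)/r_0^2$. Up to a common $p$-dependent phase, the result is

$$
(s,u,v,d)=\sqrt E\,\Big(c_s,\ c_u k e^{i\theta},\ c_v k e^{i\theta},\ \frac{c_d}{\sqrt2}k^2e^{2i\theta}\Big), \tag{8}
$$

where

$$
k=\frac pw,\qquad w=\frac1{r_0\cos\theta},\qquad E=\frac{f_1^g(x)}{\pi w^2}\,e^{-k^2}.
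$$

## III. Gluon TMDs

We normalize the TMDs as in Ref. [3] and absorb the kinematic weights:

$$
f=f_1^g,\qquad g=g_{1L}^g,\qquad g_T=\frac pM g_{1T}^g,\qquad f_T=\frac pM f_{1T}^{\perp g},
$$

$$
h=\frac{p^2}{2M^2}h_1^{\perp g},\qquad h_L=\frac{p^2}{2M^2}h_{1L}^{\perp g},\qquad T_1=\frac pM h_1^g,\qquad T_3=\frac{p^3}{2M^3}h_{1T}^{\perp g}.
$$

Here $h_1^g=h_{1T}^g+p^2h_{1T}^{\perp g}/2M^2$.

Let the Pauli matrices $\tau_i$ act on $\lambda$ and $\sigma_i$ on $\Lambda$, with gluon polarization vectors $(\hat x\pm i\hat y)/\sqrt2$. At $\phi=0$, reflection symmetry makes $\rho$ commute with $\tau_x\sigma_y$, so that

$$
4\rho=f+g\,\tau_z\sigma_z+g_T\,\tau_z\sigma_x+f_T\,\sigma_y+h\,\tau_x+h_L\,\tau_y\sigma_z+\frac{T_1+T_3}{2}\tau_y\sigma_x+\frac{T_1-T_3}{2}\tau_x\sigma_y . \tag{9}
$$

Equation (9) fixes our sign conventions. None of the inequalities below depends on them. The $2\times2$ minors give the known bounds [1,3]

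$$
g_T^2+f_T^2\le f^2-g^2,\qquad h^2+h_L^2\le f^2-g^2,\qquad |T_1|\le f+g,\qquad |T_3|\le f-g. \tag{10}
$$

Each coefficient in Eq. (9) is the trace of $\rho$ with the matrix it multiplies. For the state (6), the two spectator helicities contribute equally, and

$$
\begin{aligned}
f+g&=2(|s|^2+|u|^2), & f-g&=2(|v|^2+|d|^2),\\
g_T+if_T&=2(s^*v-du^*), & h+ih_L&=2(s^*d+vu^*),\\
T_1&=4\,\mathrm{Im}(s^*u), & T_3&=4\,\mathrm{Im}(v^*d).
\end{aligned} \tag{11}
$$

Inserting Eq. (8) gives all eight TMDs:

$$
\begin{aligned}
f&=E\big[c_s^2+(c_u^2+c_v^2)k^2+\tfrac12c_d^2k^4\big],\\
g&=E\big[c_s^2+(c_u^2-c_v^2)k^2-\tfrac12c_d^2k^4\big],\\
g_T+if_T&=E\,e^{i\theta}\big[2c_sc_vk-\sqrt2\,c_uc_dk^3\big],\\
h+ih_L&=E\,k^2\big[2c_uc_v+\sqrt2\,c_sc_d\,e^{2i\theta}\big],\\
T_1&=4E\,c_sc_u\,k\sin\theta,\\
T_3&=2\sqrt2\,E\,c_vc_d\,k^3\sin\theta .
\end{aligned} \tag{12}
$$

Since $\rho$ is a Gram matrix, it is positive semidefinite for every $p$ and every $\theta$. The TMDs of Ref. [9] belong to the subfamily

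$$
\theta=0,\qquad c_d=0,\qquad c_v=(1-x)c_u,\qquad w^2=\frac{\kappa^2x^2}{\ln[1/(1-x)]}, \tag{13}
$$

where $\kappa$ is the soft-wall scale.

## IV. Matching and model parameters

The parameters can be matched to collinear input algebraically. Define the helicity asymmetry and the uncertainty product,

$$
A=\frac{g_{1L}^g(x)}{f_1^g(x)},\qquad U=\sqrt{\langle p^2\rangle\langle r^2\rangle}.
$$

We first find which values are possible. In the sector of angular momentum $L$, the two-dimensional oscillator obeys $p^2/\omega+\omega r^2\ge2(|L|+1)$ for all $\omega>0$. Summing over the components in Eq. (3) and minimizing over $\omega$ gives, for any state,

$$
U\ge1+\frac1{f_1^g(x)}\int d^2p\,N(p). \tag{14}
$$

If only $|j|=\frac12$ occurs, all antiparallel gluons have $|L|\ge1$, and they form a fraction $(1-A)/2$ of the total. Every spin-½ spectator model of the form (2), whatever its vertex and mass spectrum, therefore satisfies

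$$
|A|\le1,\qquad U\ge\frac{3-A}2 . \tag{15}
$$

Our model covers this whole region. Put $\ell=c_u^2+c_v^2+2c_d^2$. Equations (7) and (8) give $\langle r^2\rangle=(1+\ell)r_0^2$ and $\langle p^2\rangle=(1+\ell)w^2$. The four inputs $f_1^g(x)$, $g_{1L}^g(x)$, $\langle p^2\rangle$ and $\langle b^2\rangle$ are then reproduced exactly by

$$
c_s^2=\frac{1+A}2-c_u^2,\qquad c_v^2=\frac{1-A}2-c_d^2,\qquad w^2=\frac{\langle p^2\rangle}{1+\ell},\qquad \cos\theta=\frac{1+\ell}U . \tag{16}
$$

A solution exists whenever $c_s^2,c_v^2\ge0$ and $c_u^2+c_d^2\le U-(3-A)/2$. Under Eq. (15), the choice $c_u=c_d=0$ always qualifies. The remaining freedom in $c_u$, $c_d$ and the signs must be fixed by polarized TMD data.

## V. Results

Consider first the helicity. If $d=0$ and $|v|=(1-x)|u|$, Eq. (11) gives, for any radial functions,

$$
\frac gf\ge\frac{1-(1-x)^2}{1+(1-x)^2}\ge x . \tag{17}
$$

Hence $\Delta G\ge\langle x\rangle_g$. Reference [9] finds $\langle x\rangle_g=0.416$ and a helicity distribution that overshoots the global fit at intermediate $x$. No change of its radial function or spectator mass can bring $\Delta G$ below the momentum fraction.

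Equation (16) removes this restriction. The limits $A\to0$ at small $x$ and $A\to1$ at large $x$ [16] hold whenever the input PDFs have them.

### A. Relations between TMDs

Equation (11) gives

$$
g_T^2+f_T^2+h^2+h_L^2=f^2-g^2-16\,\mathrm{Im}(s^*u)\,\mathrm{Im}(v^*d).
$$

A single spin-½ spectator therefore obeys

$$
f^2=g^2+g_T^2+f_T^2+h^2+h_L^2+T_1T_3 \tag{18}
$$

at any rescattering strength. For real amplitudes this is the sum rule found in Ref. [4] and checked in Ref. [9]. Related T-odd sum rules were conjectured in Ref. [4].

We now return to an arbitrary remnant. Define two combinations of TMDs,

$$
\mathcal N_1=f-\tfrac12\sqrt{f^2-h^2-h_L^2}-\tfrac12\sqrt{f^2-\max(g_T^2,h_L^2)-\max(f_T^2,h^2)}, \tag{19}
$$

$$
\mathcal N_2=\tfrac14\Big[f+g-\sqrt{(f+g)^2-T_1^2}\Big]+\tfrac34\Big[f-g-\sqrt{(f-g)^2-T_3^2}\Big]. \tag{20}
$$

Our main result is that **every state of the form (2), (3) satisfies, at every $p>0$,**

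$$
\boxed{\;\max(\mathcal N_1,\mathcal N_2)\;\le\;N(p)\;\le\;B(p)\equiv f_1^g(x)\,\min\Big\{\frac{\langle r^2\rangle}{4\pi},\ \frac{2p\,\langle r^3\rangle}{3\pi^2}\Big\}.\;} \tag{21}
$$

The left side contains only TMDs and the right side only the GPD. Equation (1) is a special case. More generally, Eq. (21) implies

$$
h^2+h_L^2\le B(2f-B)\quad\text{if }B<f,\qquad\quad g_T^2+f_T^2\le4B(f-B)\quad\text{if }2B<f. \tag{22}
$$

Both right-hand sides are strictly below $f^2$, which is the most that matrix positivity allows at given $f$. If $\langle r^3\rangle$ is finite and $f$ tends to a nonzero value at $p=0$, both conditions hold at all sufficiently small $p$.

*Upper bound on $N$.* Take one component $\psi$ with $L\neq0$. Up to a constant phase, $\psi(p)=\int_0^\infty r\,dr\,J_{|L|}(pr)\chi(r)$. Its contribution to $f_1^g(x)\langle r^n\rangle$ is $\mu_n=2\pi\int r^{n+1}\|\chi\|^2dr$. The Cauchy–Schwarz inequality gives

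$$
\|\psi(p)\|^2\le\frac{\mu_n}{2\pi}\,p^{n-2}\int_0^\infty y^{1-n}J_{|L|}^2(y)\,dy .
$$

The two integrals we need are [17]

$$
\int_0^\infty\frac{J_{|L|}^2(y)}{y}\,dy=\frac1{2|L|},\qquad \int_0^\infty\frac{J_{|L|}^2(y)}{y^2}\,dy=\frac4{\pi(4L^2-1)}\le\frac4{3\pi|L|}.
$$

Thus $|L|\|\psi\|^2$ is at most $\mu_2/4\pi$ and at most $2p\mu_3/3\pi^2$. Summing over components gives $N\le B$.

*Lower bound $N\ge\mathcal N_1$.* At $\phi=0$ we have $\rho=\sum_j\rho^j$, with each $\rho^j$ positive semidefinite. Put

$$
f_j=\mathrm{Tr}\,\rho^j,\qquad z_j=\mathrm{Tr}\,\rho^j\tau_z,\qquad g_j=\mathrm{Tr}\,\rho^j\tau_z\sigma_z .
$$

In sector $j$, $|L|$ is a diagonal matrix, and

$$
\begin{aligned}
j=\tfrac12:&\quad |L|=\mathrm{diag}(0,1,2,1)=1-\tfrac12(\tau_z+\tau_z\sigma_z),\\
j\ge\tfrac32:&\quad |L|\ge\mathrm{diag}(1,0,3,2)\ge\mathrm{diag}(1,0,1,2)=1-\tfrac12(\tau_z-\tau_z\sigma_z).
\end{aligned} \tag{23}
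$$

For negative $j$ the order of the diagonal entries is reversed, which changes the sign of the term $\tau_z$ and leaves $\tau_z\sigma_z$ unchanged. It follows that

$$
N\ge f-\tfrac12\sum_j|z_j|-\tfrac12\sum_j|g_j| . \tag{24}
$$

We next use a standard property of anticommuting observables [18]. Let $O_1,O_2,O_3$ be Hermitian, square to one and anticommute pairwise. Then $(\mathbf n\cdot\mathbf O)^2=1$ for every unit vector $\mathbf n$. The vector $(|\mathrm{Tr}\rho^jO_1|,\mathrm{Tr}\rho^jO_2,\mathrm{Tr}\rho^jO_3)$ therefore has length at most $f_j$. Adding these vectors and using the triangle inequality gives

$$
\sum_j|\mathrm{Tr}\,\rho^jO_1|\le\sqrt{f^2-(\mathrm{Tr}\,\rho O_2)^2-(\mathrm{Tr}\,\rho O_3)^2}. \tag{25}
$$

The triple $(\tau_z,\tau_x,\tau_y\sigma_z)$ bounds $\sum|z_j|$ by the first root in Eq. (19).

For $\sum|g_j|$, take $O_1=\tau_z\sigma_z$, $O_2\in\{\tau_z\sigma_x,\tau_y\sigma_z\}$ and $O_3\in\{\sigma_y,\tau_x\}$. Each of the four choices anticommutes pairwise, and the best one gives the second root. Substitution in Eq. (24) proves $N\ge\mathcal N_1$.

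*Lower bound $N\ge\mathcal N_2$.* Consider the $2\times2$ block of $\rho^j$ on the pair $\pm m$. Call its diagonal entries $n_\pm$ and its off-diagonal entry $o$. Since $|j-m|+|j+m|\ge2|m|$, the block contributes to $N$ at least

$$
2|m|\min(n_+,n_-)=|m|\big(n_++n_--|n_+-n_-|\big).
$$

Positivity says that the vector $(|n_+-n_-|,2\,\mathrm{Re}\,o,2\,\mathrm{Im}\,o)$ has length at most $n_++n_-$. Summing over $j$ as before, the pair contributes at least $|m|\big(W-\sqrt{W^2-4|O|^2}\big)$. Here $W$ and $O$ are the trace and off-diagonal entry of the same block of $\rho$.

By Eq. (9), $(W,|O|)=\big(\frac{f+g}2,\frac{|T_1|}4\big)$ for $|m|=\frac12$ and $\big(\frac{f-g}2,\frac{|T_3|}4\big)$ for $|m|=\frac32$. The two contributions add up to $\mathcal N_2$, which completes the proof of Eq. (21).

*Optimality.* Fix $p_0>0$ and any values $(f,g_T,h)$ with $g_T^2+h^2\le f^2$. We show that the infimum of $K$ over states with these values at $p_0$ is exactly

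$$
K_{\inf}=4\pi\Big[f-\tfrac12\sqrt{f^2-h^2}-\tfrac12\sqrt{f^2-h^2-g_T^2}\Big]. \tag{26}
$$

Equation (21) gives $K\ge K_{\inf}$, because T-odd functions can only increase $\mathcal N_1$.

For the converse, write $h=f\sin\alpha$ and $g_T=f\cos\alpha\sin\beta$ with $|\alpha|,|\beta|\le\pi/2$. Take a spin-½ spectator whose amplitudes at $p_0$ are

$$
(s,v,d,u)=\sqrt f\,\big(\cos\tfrac\alpha2,\sin\tfrac\alpha2\big)\otimes\big(\cos\tfrac\beta2,\sin\tfrac\beta2\big).
$$

It has the prescribed TMDs. The first line of Eq. (23) gives $N(p_0)=f-\frac f2(\cos\alpha+\cos\alpha\cos\beta)=K_{\inf}/4\pi$.

Continue each wave as $(p/p_0)^{|L|}$ for $p<p_0$, and as

$$
(p_0/p)^{|L|}\,\max\{0,\,1-\ln(p/p_0)/T\}
$$

for $p>p_0$. These functions are normalizable. As $T\to\infty$, the integral in Eq. (4) for such a profile tends to $4\pi|L|$; for $L=0$ it equals $2\pi/T$. Hence $K\to4\pi N(p_0)=K_{\inf}$.

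So no pointwise bound on $(f,g_T,h)$ in terms of the GPD slope alone can improve on Eq. (21). The same construction with $\alpha=0$ and a complex second factor shows that the bound on $(f,g_T,f_T)$ is optimal too.

*Stability under broadening.* Convolve all TMDs with a rotationally symmetric probability density $P(\mathbf q)$. This replaces $\Psi(\mathbf p_\perp)$ by $\sqrt{P(\mathbf q)}\,\Psi(\mathbf p_\perp-\mathbf q)$, with $\mathbf q$ added to the remnant labels. Equation (3) and the density in $\mathbf r$ are preserved. The broadened TMDs therefore obey Eq. (21) with the same $B$.

### B. The smallest radius compatible with given TMDs

Equation (21) uses one momentum at a time. For an unpolarized proton we can treat the entire functions $f(p)$ and $h(p)$.

Let $f_\parallel=(f+h)/2$ and $f_\perp=(f-h)/2$ be the densities of gluons polarized along and across $\mathbf p_\perp$. Define

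$$
\gamma(y)=\begin{cases}2-2\sqrt{1-y^2},&|y|\le\frac35,\\[2pt] \frac12(3|y|-1),&\frac35\le|y|\le1,\end{cases}
$$

$$
K_0=\int d^2p\,\Big[(\partial_p\sqrt{f_\parallel})^2+(\partial_p\sqrt{f_\perp})^2+\frac f{p^2}\,\gamma\Big(\frac hf\Big)\Big]. \tag{27}
$$

We prove three statements.

**(i)** Any state can be replaced by a single spin-½ spectator with the same $f(p)$ and $h(p)$ and no larger radius.

**(ii)** Every state has $K\ge K_0$.

**(iii)** Let $f\ge0$ have a finite nonzero integral, and let $|h|\le\frac35f$ for all $p$. A state with these TMDs, a prescribed helicity PDF and a prescribed finite $K$ exists **if and only if**

$$
\boxed{\;K\ge K_0\qquad\text{and}\qquad|g_{1L}^g(x)|\le\int d^2p\,\sqrt{f^2-h^2}.\;} \tag{28}
$$

*Proof of (i).* Fix $(j,\Lambda)$ and put $J=j+\Lambda\in\mathbb Z$. The two gluon helicity components $\psi_\pm$ have $L=J\mp1$. Define

$$
\psi_{\parallel,\perp}=\frac{\psi_+\pm\psi_-}{\sqrt2},\qquad n=\|\psi_+\|^2+\|\psi_-\|^2,\qquad \delta=\|\psi_+\|^2-\|\psi_-\|^2=2\,\mathrm{Re}\langle\psi_\parallel|\psi_\perp\rangle .
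$$

The centrifugal numerator in Eq. (4) is $(J^2+1)n-2J\delta$. For $J=0$ it equals $n$. For $J\neq0$ it is at least $2n-2|\delta|$, because $(J^2-1)n\ge2(|J|-1)|\delta|$.

For $i=\parallel,\perp$, let $X_i^2$ and $Y_i^2$ be the sums of $\|\psi_i\|^2$ over sectors with $J\ne0$ and $J=0$ respectively, with $X_i,Y_i\ge0$. Then $X_i^2+Y_i^2=f_i$.

The Cauchy–Schwarz inequality gives $\sum_{J\neq0}|\delta|\le2X_\parallel X_\perp$. It also gives $|\partial_p\|V\||\le\|\partial_pV\|$ for any vector-valued function $V$. Therefore

$$
K\ge\int d^2p\,\Big[\sum_i\big((\partial_pX_i)^2+(\partial_pY_i)^2\big)+\frac{2(X_\parallel-X_\perp)^2+Y_\parallel^2+Y_\perp^2}{p^2}\Big]. \tag{29}
$$

Now take the spectator (6) with

$$
s,d=\frac{X_\parallel\pm X_\perp}{\sqrt2},\qquad v,u=\frac{Y_\parallel\pm iY_\perp}{\sqrt2}. \tag{30}
$$

By Eq. (11) it has the same $f$ and $h$. By Eq. (4) its $K$ equals the right side of Eq. (29). This proves (i).

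The argument also gives the exact infimum of $K$ for arbitrary $h$. It is the infimum of the right side of Eq. (29) over all splittings $f_i=X_i^2+Y_i^2$.

*Proof of (ii).* The linear part of $\gamma$ is the tangent to $2-2\sqrt{1-y^2}$ at $y=\frac35$, and it reaches 1 at $y=1$. Thus $\gamma$ is convex, and $\gamma(y)\le\min\{1,\,2-2\sqrt{1-y^2}\}$.

Put $n_X=X_\parallel^2+X_\perp^2$ and $n_Xy_X=X_\parallel^2-X_\perp^2$, and define $n_Y,y_Y$ in the same way. Then $n_X+n_Y=f$ and $n_Xy_X+n_Yy_Y=h$. The centrifugal numerator in Eq. (29) obeys

$$
n_X\Big(2-2\sqrt{1-y_X^2}\Big)+n_Y\;\ge\;n_X\gamma(y_X)+n_Y\gamma(y_Y)\;\ge\;f\,\gamma(h/f).
$$

In addition, $(\partial_pX_i)^2+(\partial_pY_i)^2\ge(\partial_p\sqrt{f_i})^2$. Together these give (ii).

*Proof of (iii).* Necessity follows from (ii) and from $g^2+h^2\le f^2$.

For sufficiency, set $X_i=\sqrt{f_i}$ and $Y_i=0$ in Eq. (30). The centrifugal numerator is $2f-2\sqrt{f^2-h^2}$, which equals $f\gamma(h/f)$ because $|h|\le\frac35f$. This state has $K=K_0$ and $g=s^2-d^2=\sqrt{f^2-h^2}$.

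Next take a spin-$\frac32$ spectator with $\Psi^{j=3/2}=(0,s,0,de^{2i\phi})/\sqrt2$, together with its mirror image. It has the same $f$, $h$ and $K$, and the opposite $g$. Combining the two orthogonal spectators with constant weights produces every helicity PDF allowed by Eq. (28), still with $K=K_0$.

Finally, multiply all amplitudes by $e^{i\nu p}$ with $\nu$ real. The TMDs are unchanged and $K$ increases by $\nu^2f_1^g(x)$. Every $K\ge K_0$ is therefore reached, which proves (iii).

The optimal state generates its linear polarization entirely through S–D interference, so it needs the D wave that Refs. [4,9] set to zero.

### C. Comparison with other models

Asymmetries are often estimated by saturating a positivity bound [3]. Take a Gaussian $f$ with $h=f$ or $f_T=f$, and set the other TMDs to zero. Then $\rho=f(1+\tau_x)/4$ or $\rho=f(1+\sigma_y)/4$, and all minor and eigenvalue conditions hold.

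However, Eq. (21) gives $N\ge f/2$ in both cases. Since $L^2\ge|L|$, Eq. (4) then gives $K\ge\int d^2p\,N/p^2=\infty$. No state of finite radius has these TMDs, so the new bounds do not follow from matrix positivity.

The parametrization of Boer and Pisano [19] has a Gaussian $f$ and

$$
\frac hf=y\,e^{1-y},\qquad y=\frac{(1-\eta)\,p^2}{\eta\,\langle p^2\rangle},\qquad 0<\eta<1 .
$$

It obeys the Mulders–Rodrigues bound for every width. Applying Eq. (1) at $y=1$ gives the further condition $U^2\ge4e^{-\eta/(1-\eta)}$. For $\eta=\frac13$ this requires $U^2>2.42$, whereas the uncertainty principle requires only $U^2\ge1$.

Lastly, let $\bar h=\int d^2p\,h/f_1^g(x)$ be the mean linear polarization. The triangle inequality gives $\int d^2p\sqrt{f^2-h^2}\le f_1^g(x)\sqrt{1-\bar h^2}$. Equations (14) and (21) then yield

$$
U\ge2-\sqrt{1-\bar h^2}. \tag{31}
$$

For the TMDs of Ref. [9], with spectator mass $M_X$, Gaussian integration gives $\langle p^2\rangle\le2\kappa^2x$ and

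$$
\bar h=\frac{2(1-x)}{1+(1-x)^2+\kappa^{-2}\,[M(1-x)-M_X]^2\ln[1/(1-x)]}.
$$

Any state with those TMDs, whatever its phases and Fock content, must have

$$
\langle b^2\rangle\ge\frac{(1-x)^2\big(2-\sqrt{1-\bar h^2}\big)^2}{2\kappa^2x}. \tag{32}
$$

Take $\kappa=2.62$ GeV and $M_X=0.985$ GeV [10], and $x=10^{-3}$, the lower end of the range fitted in Ref. [9]. Then $1-\bar h<10^{-6}$ and $\sqrt{\langle b^2\rangle}>3.3$ fm. This is about twice the limit from the uncertainty principle alone.

By comparison, the $J/\psi$ slopes of 4–5 GeV$^{-2}$ measured at HERA [20] correspond to roughly 0.6 fm. Our model avoids this conflict because the radius is an input in Eq. (16).

## VI. Conclusion

We have extended the soft-wall gluon spectator model to four partial waves and an unexpanded rescattering phase. It gives all eight TMDs in closed form with exact positivity. It matches every combination of the two PDFs, the mean squared transverse momentum and the radius that spin-½ spectators permit.

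The Mulders–Rodrigues inequalities are supplemented by Eq. (21), which ties the polarized TMDs to the gluon GPD and is optimal in the sense of Eq. (26). For an unpolarized proton with linear polarization at most $3/5$, Eq. (28) is the complete compatibility condition between the TMDs and the radius. Above that value, the exact answer is the variational problem (29).

These bounds rest on the overlap representation (2). We have shown that Eq. (21) survives spin-independent broadening with a positive kernel, but not that it survives renormalization in a particular scheme. We have not fitted data, so $c_u$ and $c_d$ remain to be determined. Exclusive quarkonium production and azimuthal asymmetries at the Electron-Ion Collider would give access to the two sides of Eq. (21) separately.

## References

[1] P. J. Mulders and J. Rodrigues, Phys. Rev. D 63, 094021 (2001).

[2] S. Meissner, A. Metz and K. Goeke, Phys. Rev. D 76, 034002 (2007).

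[3] S. Cotogno, T. van Daal and P. J. Mulders, arXiv:1709.07827.

[4] V. E. Lyubovitskij and I. Schmidt, Phys. Rev. D 103, 094017 (2021); arXiv:2105.07842.

[5] X. Xie and Z. Lu, arXiv:2607.23692; B. B. Le and D. Keller, arXiv:2610.17624.

[6] Z. Lu and B.-Q. Ma, arXiv:1611.00125.

[7] A. Bacchetta, F. G. Celiberto, M. Radici and P. Taels, Eur. Phys. J. C 80, 733 (2020).

[8] A. Bacchetta, F. G. Celiberto and M. Radici, arXiv:2402.17556.

[9] D. Chakrabarti, P. Choudhary, B. Gurjar, R. Kishore, T. Maji, C. Mondal and A. Mukherjee, arXiv:2304.09908.

[10] A. Sain, B. Gurjar and C. Mondal, arXiv:2601.05840.

[11] M. Burkardt and G. Schnell, arXiv:hep-ph/0510249.

[12] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A 16, 1782 (1977); E. I. Tellgren, arXiv:1802.04238.

[13] M. Diehl, T. Feldmann, R. Jakob and P. Kroll, Nucl. Phys. B 596, 33 (2001); S. J. Brodsky, M. Diehl and D. S. Hwang, Nucl. Phys. B 596, 99 (2001); M. Burkardt, Phys. Rev. D 62, 071503 (2000).

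[14] S. J. Brodsky, G. F. de Téramond, H. G. Dosch and J. Erlich, Phys. Rep. 584, 1 (2015).

[15] M. Burkardt, Nucl. Phys. A 735, 185 (2004); L. Gamberg and M. Schlegel, Phys. Lett. B 685, 95 (2010); S. J. Brodsky, B. Pasquini, B.-W. Xiao and F. Yuan, Phys. Lett. B 687, 327 (2010).

[16] S. J. Brodsky, M. Burkardt and I. Schmidt, Nucl. Phys. B 441, 197 (1995).

[17] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, formula 6.574.2.

[18] S. Wehner and A. Winter, J. Math. Phys. 49, 062105 (2008).

[19] D. Boer and C. Pisano, Phys. Rev. D 86, 094007 (2012).

[20] A. Aktas et al. (H1 Collaboration), Eur. Phys. J. C 46, 585 (2006).
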